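\documentclass[prb,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{The optimal anisotropy for quasiballistic spin transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Ha, Ho and Bulchandani [arXiv:2503.15756] estimated the lifetime of the spin current in infinite-temperature XXZ chains with exchange $1/r^\alpha$ from its instantaneous rate of change. For large $\alpha$ they predicted a maximal lifetime of order $2^\alpha$, attained at anisotropy $\Delta\sim3\cdot2^{-\alpha}$. We analyze the current autocorrelation function itself in this limit and prove that the optimum lies elsewhere. Over an exponentially long window of times, the current decays at the rate $\frac{256}{45\pi^2}(\Delta-2\cdot2^{-\alpha})^2+\gamma_3\,9^{-\alpha}$, where $\gamma_3>0$ is an explicit integral. Whenever $3\cdot4^{-\alpha}\le\theta\ll\alpha^{-10}$, the time taken to lose a fraction $\theta$ of the current is maximized over all real $\Delta$ at $\Delta\sim2\cdot2^{-\alpha}$, where it is exponentially longer than on either previously proposed locus. On the new locus, losing any fixed fraction of the current takes a time at least of order $6^\alpha/\alpha^5$. We also show that the underlying cancellation selects a unique direction among finite-range XXZ-type perturbations of the XX chain.
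\end{abstract}
\maketitle

\section{Introduction}
A current in a generic lattice model at high temperature is expected to relax within a few microscopic times. Close to a model that conserves the current, relaxation is much slower, and its rate can depend strongly on the direction of the perturbation as well as on its size~\cite{Jung,Surace}. Such rates are usually obtained from short-time expansions or from Fermi's golden rule. The two methods need not agree, and neither comes with an error estimate at long times.

Spin-$1/2$ XXZ chains with exchange $1/r^\alpha$ and anisotropy $\Delta$ are a case in point. Mierzejewski \emph{et al.}~\cite{Mierzejewski} found numerically that their spin current is unusually long-lived near the locus $\Delta\approx e^{2-\alpha}$, which joins the Haldane-Shastry chain to the XX chain. Later simulations have supported this ``quasiballistic'' behavior~\cite{Yang,Anand}. Song, Ha, Ho and Bulchandani~\cite{Song} gave an analytical account of it. They took the lifetime of the current $J$ to be $\tau_{\rm eff}=\|J\|/\|\dot J\|$ and maximized this over $\Delta$. As $\alpha\to\infty$, their optimum is $\Delta\sim3\cdot2^{-\alpha}$, with $\tau_{\rm eff}\sim\sqrt2\cdot2^\alpha$. To our knowledge, neither locus has been derived from the dynamics beyond short times.

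Here we determine the optimum from the dynamics in the limit $\alpha\to\infty$, where the two proposals differ. We prove that it lies at
\begin{equation}
\Delta^*(\alpha)\sim2\cdot2^{-\alpha},
\end{equation}
and that the optimal decay rate is of order $9^{-\alpha}$, compared with $4^{-\alpha}$ on both earlier loci. The discrepancy arises because $\dot J$ contains a total time derivative. This term contributes to $\tau_{\rm eff}$ at leading order, but can only ever remove a fraction $O(4^{-\alpha})$ of the current.

Our argument has two ingredients. The first is to dress the current so as to remove the total derivative. This idea goes back to Jung, Helmes and Rosch~\cite{Jung} and was made systematic by Surace and Motrunich~\cite{Surace}, whose examples include correlated hopping of free fermions. The rigorous lifetime bound that follows from dressing alone~\cite{Surace} is the inverse of the residual perturbation, which here is $3^\alpha$. The second ingredient is a proof that the golden rule holds up to the inverse square of the coupling, apart from logarithms. For nearest-neighbour XXZ chains, the second-order rate was studied without error bounds in Ref.~\cite{Steinigeweg}. Rigorous kinetic theory for other weakly interacting systems is developed in Refs.~\cite{LS,Madsen,Vassilev}, which we do not use.

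A complete solution would locate the optimum for every $\alpha$ and for the loss of a fixed fraction of the current. We fall short of this in two respects. Our results are asymptotic in $\alpha$, and our proof of optimality applies to lost fractions that are $o(\alpha^{-10})$. For fixed fractions we prove only a lower bound on the lifetime. This bound, of order $6^\alpha/\alpha^5$, nevertheless exceeds the inverse decay rate on the earlier loci by an exponential factor.

\section{Loss of spin current near the XX point}
We consider infinite spin-$1/2$ chains with Hamiltonian and total spin current
\begin{equation}
\label{eq:H}
H=\sum_{r\ge1}\big[a(r)T_r+b(r)Z_r\big],\quad J=\sum_{r\ge1}ra(r)J_r,
\end{equation}
where $a(1)=1$, $Z_r=\sum_nS^z_nS^z_{n+r}$ and, with $E_r=\sum_nS^+_nS^-_{n+r}$,
\begin{equation}
T_r=\tfrac12(E_r+E_{-r}),\quad J_r=\tfrac i2(E_r-E_{-r}).
\end{equation}
For sums $A=\sum_xA_x$ of translates of a traceless density, we use the inner product $(A,B)=\sum_x\langle A_x^\dagger B_0\rangle_{\beta=0}$ and its norm. The $J_r$ are orthogonal, with $\|J_r\|^2=1/8$. The normalized autocorrelation function $\cC(t)=(J,J(t))/\|J\|^2$ satisfies
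\begin{equation}
\label{eq:loss}
1-\cC(t)=\frac{\|J(t)-J\|^2}{2\|J\|^2}.
\end{equation}
We define the lifetime as the time taken to lose a fraction $\theta$ of the current,
\begin{equation}
\tau_\theta=\inf\{t>0:\cC(t)\le1-\theta\}.
\end{equation}
This is a real-time analogue of the sum-rule criterion of Ref.~\cite{Mierzejewski}. By the spectral theorem, $\tau_\theta\sim\sqrt{2\theta}\,\tau_{\rm eff}$ as $\theta\to0$ for a fixed Hamiltonian with $0<\tau_{\rm eff}<\infty$. Thus Ref.~\cite{Song} optimizes the time taken to lose an infinitesimal fraction of the current.

To go further, define
\begin{equation}
F_{u,v}=\sum_nS^+_n(S^z_{n+u}-S^z_{n+v})S^-_{n+u+v}
\end{equation}
when $u,v,u+v\ne0$, and $F_{u,v}=0$ otherwise. The spin commutation relations give
\begin{align}
[E_u,E_v]&=-2F_{u,v},\nonumber\\
[Z_r,E_s]&=F_{r,s-r}+F_{-r,s+r}.\label{eq:comm}
\end{align}
In particular $[T_1,J_1]=0$. In terms of the orthogonal operators $W=\frac12(F_{1,-2}-F_{-1,2})$ and $W'=\frac12(F_{1,2}-F_{-1,-2})$, both of norm $1/4$, we have
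\begin{align}
i[Z_1,J_1]&=W,\nonumber\\
i[T_2,J_1]&=-W-W',\nonumber\\
i[T_1,J_2]&=-W+W'.\label{eq:key}
\end{align}
Suppose for the moment that only $a(2)=\epsilon$ and $b(1)=\Delta$ perturb the XX chain. To first order, $\dot J=(\Delta-3\epsilon)W+\epsilon W'$, whose norm is least at $\Delta=3\epsilon$, as found in Ref.~\cite{Song}. However, the dressed current
\begin{equation}
\label{eq:Q}
Q=J_1+a(2)J_2
\end{equation}
obeys $\dot Q=(\Delta-2\epsilon)W$ to the same order. Since $\|J(t)-Q(t)\|=O(\epsilon)$ for all time, any sustained loss of current is governed by $\dot Q$.

The factor of two has a simple interpretation. A collision between Jordan-Wigner fermions with momenta $K/2\pm p$ and $K/2\pm p'$ before and after transfers energy $2\cos(K/2)(\cos p-\cos p')$. It can therefore conserve energy and change the current only at $K=\pi$. Its amplitude is proportional to $\Delta+2\epsilon\cos K$, which vanishes there when $\Delta=2\epsilon$.

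For general couplings, set $\tilde b(1)=b(1)-2a(2)$ and $\tilde b(r)=b(r)$ for $r\ge2$. The golden-rule rate, computed in Appendix~\ref{app:rate}, is
\begin{align}
\Gamma={}&\frac4{\pi^2}\int_0^\pi\!\!\int_0^\pi\!dp\,dp'\,|\cos p-\cos p'|\nonumber\\
&\times\Big[\sum_{r\ge1}\tilde b(r)\sin rp\,\sin rp'\Big]^2+\sum_{r\ge3}\gamma_ra(r)^2.\label{eq:Gamma}
\end{align}
Here
\begin{equation}
\label{eq:gamma}
\gamma_r=2\,\mathbb E\Big[|z|\cos^2\Big(\frac{r\pi}2-r\arg z\Big)\Big]>0,
\end{equation}
where $z$ is the difference of the traces of two independent Haar-random $SU(r)$ matrices. Our first result is that this rate describes the true dynamics. We write $x\ll y$ for $x/y\to0$ and $x\sim y$ for $x/y\to1$. All theorems are proved in Appendix~\ref{app:proofs}.

\begin{theorem}
\label{thm:general}
Fix $R\ge2$. Let $a(2),\dots,a(R)$ and $b(1),\dots,b(R)$ be fixed real multiples of $\lambda$, and let all couplings of longer range vanish. If $\lambda\to0^+$ and $1\ll t\ll\lambda^{-2}|\log\lambda|^{-2R-6}$, then
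\begin{equation}
1-\cC(t)=\Gamma t+o(\lambda^2t).
\end{equation}
Moreover, $\Gamma=0$ if and only if $H-T_1$ is a multiple of $T_2+2Z_1$.
\end{theorem}

\section{Application to power-law XXZ chains}
\subsection{Decay law at large $\alpha$}
We now take $a(r)=r^{-\alpha}$ and $b(r)=\Delta r^{-\alpha}$, and write
\begin{equation}
\epsilon=2^{-\alpha},\quad\lambda=|\Delta|+\epsilon,\quad t_*=\alpha^{-10}\lambda^{-2}.
\end{equation}
Limits refer to $\alpha\to\infty$, with $\Delta$, $t$ and $\theta$ allowed to depend on $\alpha$. The dominant terms of Eq.~\eqref{eq:Gamma} are
\begin{equation}
\label{eq:Galpha}
\Gamma_\alpha(\Delta)=\frac{256}{45\pi^2}\big(\Delta-2\cdot2^{-\alpha}\big)^2+\gamma_3\,9^{-\alpha}.
\end{equation}
The second term comes from third-neighbour exchange. This is a three-body interaction of the fermions, so it cannot interfere with the Ising term at this order. Near its minimum, $\Gamma_\alpha$ is far smaller than $\lambda^2$, and we need a sharper error estimate than that of Theorem~\ref{thm:general}.

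\begin{theorem}
\label{thm:decay}
If $1\ll t\ll t_*$, then
\begin{equation}
\sqrt{1-\cC(t)}=(1+o(1))\sqrt{\Gamma_\alpha t}+O(2^{-\alpha}).
\end{equation}
If $\theta\gg4^{-\alpha}$ and $1\ll\theta/\Gamma_\alpha\ll t_*$, then $\tau_\theta\sim\theta/\Gamma_\alpha$.
\end{theorem}

\subsection{Optimal anisotropy}
A first-passage time need not attain its supremum. We therefore let $\Delta_\theta^*$ denote any anisotropy with $\tau_\theta(\Delta^*_\theta)\ge\tau_\theta(2\epsilon)$, which includes every maximizer. Our main result is the following.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that the following hold for sufficiently large $\alpha$.
\begin{enumerate}
\item If $3\cdot4^{-\alpha}\le\theta\le1$, then
\begin{equation}
\label{eq:lower}
\tau_\theta(2\epsilon)\ge c\min\big\{\theta\,9^\alpha,\ \sqrt\theta\,\alpha^{-5}6^\alpha\big\}.
\end{equation}
\item If $3\cdot4^{-\alpha}\le\theta\ll\alpha^{-10}$ and $\eta>0$ is fixed, then there is a constant $C_\eta$ such that
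\begin{equation}
\label{eq:upper}
\tau_\theta(\Delta)\le C_\eta\,\theta\,4^\alpha
\end{equation}
for all real $\Delta$ with $|2^\alpha\Delta-2|\ge\eta$. Consequently $\Delta_\theta^*\sim2\cdot2^{-\alpha}$.
\item If $4^{-\alpha}\ll\theta\ll\alpha^{-10}(4/9)^\alpha$, then $\Delta^*_\theta=2\cdot2^{-\alpha}+o(3^{-\alpha})$ and
\begin{equation}
\sup_{\Delta\in\mathbb R}\tau_\theta(\Delta)\sim\theta\,9^\alpha/\gamma_3.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Comparison with the earlier loci}
Suppose that $2^\alpha\Delta\to k\ne2$ and $4^{-\alpha}\ll\theta\ll\alpha^{-10}$. Then Theorem~\ref{thm:decay} gives
\begin{equation}
\tau_\theta\sim\frac{45\pi^2}{256}\,\frac{\theta\,4^\alpha}{(k-2)^2}.
\end{equation}
The numerical fit of Ref.~\cite{Mierzejewski} has $k=0$ and the locus of Ref.~\cite{Song} has $k=3$. Passing from the former to the latter thus lengthens the lifetime by a factor of four. By Theorem~\ref{thm:main}, passing to $\Delta=2\cdot2^{-\alpha}$ lengthens it by a further factor at least of order $(3/2)^\alpha$. In the range of Part 3, this factor is exactly of order $(9/4)^\alpha$.

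\section{Discussion}
We have located the anisotropy that best preserves the spin current in power-law XXZ chains at large $\alpha$ and computed the decay rate there. The short-time optimum of Ref.~\cite{Song} is correct for infinitesimal losses, but it has already ceased to be optimal once a fraction $3\cdot4^{-\alpha}$ of the current is at stake.

Our estimates are not quantitative at the small exponents studied numerically, but the following observation suggests how the two regimes connect. By Eq.~\eqref{eq:comm}, and as shown in Ref.~\cite{Song}, $\sum_{r\ge1}K(r)J_r$ is conserved if the odd function $K$ satisfies
\begin{equation*}
K(u)a(v)-K(v)a(u)=K(u+v)[b(v)-b(u)].
\end{equation*}
Up to normalization, Calogero's functions~\cite{Calogero}
\begin{equation*}
K=\frac1{\sinh\kappa r},\quad a=\frac{\cosh\kappa r}{\sinh^2\kappa r},\quad b=\frac1{\sinh^2\kappa r}
\end{equation*}
solve this equation, since both sides equal $\sinh\kappa(u-v)/(\sinh\kappa u\,\sinh\kappa v)^2$. Related spin chains appear in Ref.~\cite{Sechin}. Along this family, $b(1)/a(2)=2+2/\cosh2\kappa$ falls from four at the Haldane-Shastry point to two at the XX point. For power laws the same ratio is $2^\alpha\Delta$, and the fit of Ref.~\cite{Mierzejewski} gives approximately $4$, $2.9$ and $2.2$ at $\alpha=2,3,4$. This is consistent with a crossover to our limiting value, although it does not prove one.

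It remains open whether Part 2 of Theorem~\ref{thm:main} extends to fixed $\theta$, and whether $6^\alpha$ can be replaced by $9^\alpha$ in Eq.~\eqref{eq:lower}, as the decay rate suggests. Both questions concern the dynamics beyond $t_*$. For the same reason, we make no claim about the spin diffusion constant, which depends on $\cC(t)$ at all times and could be maximized elsewhere.

\appendix
\onecolumngrid

\section{Free dynamics of extensive operators}
In the Appendices, $C$ and $c$ denote positive constants that may change from line to line. They may depend on fixed local operators, but not on couplings, times or cutoffs. We write $\Lambda(t)=\log(2+|t|)$ and $\ad V=[V,\,\cdot\,]$. A \emph{local sum} is the sum of all translates of a traceless, finitely supported, fermion-even operator.

\subsection{Operator space}
Let $c_n$ be Jordan-Wigner fermions, so that $S^z_n=c_n^\dagger c_n-\frac12$ and $S^+_nS^-_{n+r}=c_n^\dagger\prod_{n<m<n+r}(-2S^z_m)\,c_{n+r}$ for $r>0$. Set $\tilde c_n=i^nc_n$ and define Majorana operators of two flavours, $\chi_{n,+}=\tilde c_n+\tilde c_n^\dagger$ and $\chi_{n,-}=i(\tilde c_n-\tilde c_n^\dagger)$. Translation will mean $\chi_{n,\pm}\mapsto\chi_{n+1,\pm}$. This agrees with ordinary translation on operators that conserve the magnetization.

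The ordered monomials $\chi_S$, for finite $S\subset\mathbb Z\times\{\pm\}$, are orthonormal at infinite temperature. We identify them with the basis vectors $|S\rangle$ of a fermionic Fock space $\cF=\bigoplus_m\cF_m$ with creation operators $f^\dagger$. We call $|S|$ the degree and denote the degree operator by $\cN$. The sums over translates of the non-empty even monomials form an orthonormal basis of a second Hilbert space $\cH$, whose inner product is that of the main text.

The operators $T_r$ and $J_r$ are homogeneous of degree $2r$, and $Z_r$ has degree four. The operator $F_{u,v}$ has degree $2|u+v|-2$ if $uv>0$ and $2|u+v|+2$ if $uv<0$. Since $F_{u,u}=0$, every non-zero $F_{u,v}$ has degree at least four.

For even $|S|$, the commutator $[\chi_S,\chi_{S'}]$ equals $2\chi_S\chi_{S'}$ if $|S\cap S'|$ is odd and vanishes otherwise. Thus
\begin{equation}
\label{eq:ad}
\ad\chi_S=2\sum_{S'\subset S,\ |S'|\ {\rm odd}}\pm f^\dagger_{S\setminus S'}f_{S'}.
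\end{equation}
A monomial of degree $n$ meets at most $nd$ translates of a monomial of degree $d$. If $V$ is the sum of the latter translates, the Schur test therefore gives
\begin{equation}
\label{eq:crude}
\|\ad V\,\psi\|\le2d(N+d)\|\psi\|\qquad\text{for }\psi\in\cH\text{ of degree at most }N.
\end{equation}

We only need couplings that are $O(r^{-4})$. For these, the infinite-volume dynamics exists and obeys the Lieb-Robinson bound $\|[A(t),B]\|_{\rm op}\le C_Ae^{v|t|}\|B\|_{\rm op}\sum_{y\in\operatorname{supp}B}(1+|y|)^{-4}$ for local $A,B$~\cite{NOS}. The sums defining time-dependent inner products therefore converge absolutely. As the trace is invariant, the dynamics defines a strongly continuous unitary group $U(t)$ on $\cH$. Its generator acts as $i\ad H$ on local sums and hence, by Eq.~\eqref{eq:crude}, on all vectors of bounded degree.

\subsection{Dispersive estimates}
Let $U_0(t)$ be the evolution generated by $T_1$. It acts as $\chi_{n,\pm}\mapsto\sum_mB_{n-m}(t)\chi_{m,\pm}$, where $B_x$ is the Bessel function of the first kind. On $\cF$ it is the second quantization of multiplication by $e^{it\sin k}$, and it preserves the degree. The addition formula $\sum_xB_x(t)^2e^{iqx}=B_0(2t\sin\frac q2)$ and the bound $B_0(y)^2\le C/(1+|y|)$ imply
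\begin{equation}
\sum_xB_x(t)^2=1,\qquad\sum_xB_x(t)^4=\int_0^{2\pi}\frac{dq}{2\pi}\,B_0\big(2t\sin\tfrac q2\big)^2\le\frac{C\Lambda(t)}{1+|t|}.
\end{equation}
Matrix elements of $U_0$ in $\cF_m$ are $m\times m$ determinants. By H\"older's inequality, for $|S|=|S'|=m$,
\begin{equation}
\label{eq:disp}
\sum_x|\langle S+x|U_0(t)|S'\rangle|\le m!\sum_x|B_x(t)|^m\le C\begin{cases}\sqrt{\Lambda(t)/(1+|t|)},&m=3,\\ \Lambda(t)/(1+|t|),&m\ge4.\end{cases}
\end{equation}
Integrating over two times, we find that for any local sum $A$ of degree at least four and any interval $I$,
\begin{equation}
\label{eq:freeA}
\Big\|\int_IU_0(s)A\,ds\Big\|\le C\sqrt{|I|}\,\Lambda(|I|).
\end{equation}

\subsection{Evaluation of the golden-rule rate}
\label{app:rate}
For a set $X$ of $m$ sites, let $c_X$ be the ordered product of the $c_x$ with $x\in X$, and let $O_{X,Y}$ be the part of $c_X^\dagger c_Y$ of degree $2m$. These operators are orthogonal, with squared norm $4^{-m}$. Consider a local sum $V=\sum v(X,Y)O_{X,Y}$ and regard $v$ as an operator on $m$-fermion wave functions. It is block diagonal in the total momentum $K$, and $\|V\|^2=4^{-m}\int\frac{dK}{2\pi}\tr v_K^\dagger v_K$. Commuting $V$ with $T_1$ or $J_1$ amounts to commuting $v$ with $\sum_j\cos k_j$ or $-\sum_j\sin k_j$, respectively. The kernels that we need are
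\begin{align}
Z_r:&\quad v=\sum_n|X_n\rangle\langle X_n|,&&X_n=\{n,n+r\},\\
T_r:&\quad v=2^{r-2}\sum_n\big(|X_n\rangle\langle X_{n+1}|+{\rm h.c.}\big),&&X_n=\{n,\dots,n+r-1\}.
\end{align}

The wave function of $m$ adjacent fermions has squared modulus $\frac1{m!}\prod_{i<j}|e^{ik_i}-e^{ik_j}|^2$. By Weyl's integration formula, at fixed $K=m\phi$ this is the distribution of the eigenvalues $e^{ik_j}$ of $e^{i\phi}\mathsf g$, with $\mathsf g$ Haar-random in $SU(m)$. We use independent matrices $\mathsf g,\mathsf g'$ for the two arguments of the kernel, take $\phi$ uniform on the circle, and set $z=\tr\mathsf g-\tr\mathsf g'$. The transfers of energy and current are then $\operatorname{Re}(e^{i\phi}z)$ and $-\operatorname{Im}(e^{i\phi}z)$. For $A=i[V,J_1]$, this gives
\begin{equation}
(A,U_0(t)A)=\mathbb E\Big[\nu^2\,\big(\operatorname{Im}e^{i\phi}z\big)^2\,e^{it\operatorname{Re}(e^{i\phi}z)}\Big],
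\end{equation}
where $\nu$ is $2^{-m}$ times the kernel, divided by the two adjacent-fermion wave functions. Explicitly,
\begin{equation}
\nu=\tfrac12\cos r\phi\quad\text{for }V=T_r,\qquad\nu=\frac14\sum_r\tilde b(r)\frac{\sin rp\,\sin rp'}{\sin p\,\sin p'}\quad\text{for }V=\sum_r\tilde b(r)Z_r.
\end{equation}
In the second case $m=2$, $z=2(\cos p-\cos p')$, and $p,p'$ each have density $\frac2\pi\sin^2p$ on $[0,\pi]$.

Changing variables from $\phi$ to $\omega=\operatorname{Re}(e^{i\phi}z)$, which has two roots $\phi_\pm$ for $|\omega|<|z|$, shows that $A$ has spectral density
\begin{equation}
\rho(\omega)=\frac1{2\pi}\,\mathbb E\Big[\sum_\pm\nu(\phi_\pm)^2\sqrt{(|z|^2-\omega^2)_+}\Big].
\end{equation}
This function is bounded and continuous. At $\omega=0$ the roots are $\phi_\pm=\pm\frac\pi2-\arg z$, and they give the same value of $\nu^2$. Hence
\begin{equation}
\label{eq:fejer}
\frac4t\Big\|\int_0^tU_0(s)A\,ds\Big\|^2=4\int d\omega\,\rho(\omega)\frac{4\sin^2(\omega t/2)}{t\omega^2}\ \longrightarrow\ 8\pi\rho(0)=8\,\mathbb E\big[|z|\,\nu(\phi_+)^2\big]
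\end{equation}
as $t\to\infty$, and the left-hand side is bounded for all $t>0$.

Terms of different degree are orthogonal. For $V=\sum_r\tilde b(r)Z_r+\sum_{r\ge3}a(r)T_r$, the limit in Eq.~\eqref{eq:fejer} is therefore Eq.~\eqref{eq:Gamma}. For $r\ge3$ the traces of $SU(r)$ matrices fill a region of $\mathbb C$ with non-empty interior, so the continuous, non-negative integrand in Eq.~\eqref{eq:gamma} is not identically zero and $\gamma_r>0$.

For $V=Z_1$, the limit is $\mathbb E|\xi-\xi'|$, where $\xi,\xi'$ are independent with density $\sigma(\xi)=\frac2\pi\sqrt{1-\xi^2}$. Integration by parts yields
\begin{equation}
\mathbb E|\xi-\xi'|=4\int_{-1}^1d\xi\,\xi\sigma(\xi)\int_{-1}^\xi d\xi'\,\sigma(\xi')=\frac{16}{3\pi^2}\int_{-1}^1(1-\xi^2)^2d\xi=\frac{256}{45\pi^2}.
\end{equation}

\section{Comparison with the interacting dynamics}
\subsection{Time-integrated interactions}
We first show that the time integral of an interaction grows only as the square root of time, up to a logarithm. The factorization in the proof is borrowed from Kato's theory of smooth perturbations~\cite{Kato}.

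\begin{lemma}
\label{lem:vertex}
Let $V$ be a local sum of degree $d\ge4$. For every interval $I$ and every $\psi\in\cH$ of degree at most $N$,
\begin{equation}
\Big\|\int_IU_0(s)\,\ad V\,U_0(-s)\,\psi\,ds\Big\|\le CN^{d/2}\sqrt{|I|}\,\Lambda(|I|)\,\|\psi\|.
\end{equation}
\end{lemma}

\begin{proof}
The integrated operator commutes with translations and maps local densities to densities with absolutely summable coefficients. For such densities, $\|\sum_xA_x\|_\cH^2=\lim_{L\to\infty}L^{-1}\|\sum_{x=1}^LA_x\|_\cF^2$. It therefore suffices to prove the bound in $\cF$.

By Eq.~\eqref{eq:ad}, $\ad V$ is a finite linear combination of second quantizations of maps
\begin{equation}
y=\sum_x|S+x\rangle\langle S'+x|:\ \cF_{m'}\to\cF_m,\qquad m,m'\text{ odd},\quad m+m'=d.
\end{equation}
Since $\sum_{|S|=m}f_S^\dagger f_S=\binom{\cN}{m}$, the Cauchy-Schwarz inequality shows that the second quantization of any bounded $y:\cF_{m'}\to\cF_m$ has norm at most $\binom n{m'}^{1/2}\binom{n-m'+m}m^{1/2}\|y\|\le Cn^{d/2}\|y\|$ on $\cF_n$. Different $n$ have orthogonal images. We thus only need to show that $y_I=\int_IU_0(s)yU_0(-s)ds$ has norm at most $C\sqrt t\,\Lambda(t)$, where $t=|I|$. Taking adjoints if necessary, we may assume that $m\ge m'$.

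Define $M_S:L^2(I\times\mathbb Z)\to\cF_m$ by $M_S\varphi=\int_Ids\sum_x\varphi(s,x)U_0(s)|S+x\rangle$, so that $y_I=M_SM_{S'}^\dagger$. We always have $\|M_S\|^2\le t$. Applying the Schur test and Eq.~\eqref{eq:disp} to $M_S^\dagger M_S$ gives $\|M_S\|^2\le C\sqrt{t\Lambda(t)}$ for $m=3$ and $\|M_S\|^2\le C\Lambda(t)^2$ for $m\ge5$. This proves the claim when $m\ge5$ and when $m=m'=3$.

It remains to treat $m=3$, $m'=1$. Let $w$ be the momentum-space wave function of $|S\rangle$, which is a trigonometric polynomial in $k_1,k_2,k_3$ for each choice of the three flavours. Since $y$ conserves the total momentum $k=k_1+k_2+k_3$,
\begin{equation}
\|y_I\|^2\le C\sup_k\sum_{\rm flavours}\int dk_1dk_2\,|w|^2\min\{t^2,\omega^{-2}\},\qquad\omega=\sum_j\sin k_j-\sin k=4s_1s_2s_3,
\end{equation}
where $s_j=\sin\frac{k-k_j}2$. Two of the three flavours must coincide, say those of particles $i$ and $j$. By antisymmetry $w$ vanishes at $k_i=k_j$, so $|w|\le C|\sin\frac{k_i-k_j}2|\le C\max_l|s_l|$. On the region where $|s_3|$ is largest, the integrand is therefore at most $C\min\{t^2,(s_1s_2)^{-2}\}$. With $q_j=k-k_j$, this region contributes at most
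\begin{equation}
C\int_{[-\pi,\pi]^2}\min\{t^2,(q_1q_2)^{-2}\}\,dq_1dq_2\le C\int_{-\pi}^\pi\min\{t^2,t/|q_1|\}\,dq_1\le Ct\Lambda(t).
\end{equation}
The other two regions follow by permuting the particles.
\end{proof}

\subsection{Averaging over dyadic intervals}
The next lemma is a borderline case of the subdivision argument behind Young integration~\cite{Young,Gubinelli}.

\begin{lemma}
\label{lem:dyadic}
Let $G(s)$ be a norm-continuous family of bounded operators with $\|G(s)\|\le g$ and $\|\int_IG\|\le g\sqrt{|I|}$ for all intervals $I\subset[0,t]$. Let $\dot\Omega=\Omega G$ with $\Omega(0)=1$. There are absolute constants $c,C$ such that if $g\sqrt t\,\Lambda(t)\le c$, then
\begin{equation}
\|\Omega(t)\|\le3,\qquad\Big\|\Omega(t)-1-\int_0^tG\Big\|\le Cg^2t\,\Lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_I$ be the propagator over $I$ and let $r(I)=\|\Omega_I-1-\int_IG\|$. Let $n\ge0$ be the least integer with $2^{-n}t\le1$, and set $h_j=2^{j-n}t$. We choose $c$ small enough that $(1+2n)g\sqrt t\le1$. We claim that $r(I)\le(1+2j)g^2h_j$ whenever $|I|=h_j$ and $0\le j\le n$.

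For $j=0$, the Dyson series gives $r(I)\le g^2h_0^2\le g^2h_0$. If the claim holds for $j$, then $\|\Omega_I-1\|\le2g\sqrt{h_j}$ for $|I|=h_j$. For adjacent intervals of this length, $\Omega_{I_1\cup I_2}=\Omega_{I_1}\Omega_{I_2}$ implies
\begin{equation}
r(I_1\cup I_2)\le r(I_1)+r(I_2)+\|\Omega_{I_1}-1\|\,\|\Omega_{I_2}-1\|\le(3+2j)g^2h_{j+1}.
\end{equation}
This completes the induction, and both assertions follow from the case $j=n$.
\end{proof}

\subsection{Validity of the golden rule}
\begin{lemma}
\label{lem:compare}
Fix homogeneous local sums $A,V_1,\dots,V_M$ of degree at least four, with $V_j$ Hermitian of degree $d_j$. Let $H=T_1+\sum_j\lambda_jV_j+H'$, where $\|\ad H'\,\psi\|\le N\delta\|\psi\|$ for all $N$ and all $\psi$ of degree at most $N$. Let $\ell\ge2$ and $g\ge\sum_j|\lambda_j|\ell^{1+d_j/2}$, with $g>0$. If $0\le t\le e^\ell$ and $g\ell\sqrt t\le c$, then
\begin{equation}
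\Big\|\int_0^t[U(s)-U_0(s)]A\,ds\Big\|\le C\big(g\ell^2t+\delta\ell t^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ project onto degrees at most $N=\lceil2\ell\rceil+\deg A$, and let $\cV=\sum_j\lambda_j\ad V_j$. On $P\cH$ define the truncated evolution $U_N(s)=\exp[is(\ad T_1+P\cV P)]$. Then $\Omega(s)=U_N(s)U_0(-s)$ satisfies $\dot\Omega=\Omega G$, with $G(s)=iU_0(s)P\cV PU_0(-s)$. Since $\Lambda(t)\le2\ell$, Eq.~\eqref{eq:crude} and Lemma~\ref{lem:vertex} show that $G$ satisfies the hypotheses of Lemma~\ref{lem:dyadic} with $Cg$ in place of $g$.

We first bound the truncation error. The part of $G$ that changes the degree by $n$ is $\int_0^{2\pi}\frac{d\phi}{2\pi}e^{-in\phi}e^{i\phi\cN}Ge^{-i\phi\cN}$, so it obeys the same bounds as $G$. Only $|n|\le d=\max_jd_j$ occur. Hence $2^{\cN}G2^{-\cN}$ also satisfies the hypotheses of Lemma~\ref{lem:dyadic}, with a larger constant. It follows that $\|2^\cN U_N(s)A\|\le C$ for $s\le t$. By Duhamel's formula,
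\begin{equation}
[U(s)-U_N(s)]A=i\int_0^sU(s-s')\big[(1-P)\cV+\ad H'\big]U_N(s')A\,ds'.
\end{equation}
The operator $(1-P)\cV$ annihilates all degrees up to $N-d$, so the right-hand side has norm at most $Cs(g2^{-N}+\delta\ell)$. Since $t2^{-N}\le1$, its integral over $s\in[0,t]$ is at most $C(gt+\delta\ell t^2)$.

We next compare $U_N$ with $U_0$. On $P\cH\oplus\mathbb C$, consider
\begin{equation}
\tilde G(s)=\begin{pmatrix}G(s)&(g/\ell)\,U_0(s)A\\0&0\end{pmatrix}.
\end{equation}
By Eq.~\eqref{eq:freeA}, this too satisfies the hypotheses of Lemma~\ref{lem:dyadic} with $Cg$ in place of $g$. The upper right entry of its propagator is $(g/\ell)\int_0^t\Omega(s)U_0(s)A\,ds=(g/\ell)\int_0^tU_N(s)A\,ds$. Lemma~\ref{lem:dyadic} therefore gives
\begin{equation}
\frac g\ell\,\Big\|\int_0^t[U_N(s)-U_0(s)]A\,ds\Big\|\le Cg^2\ell t.
\end{equation}
Adding the two errors proves the lemma.
\end{proof}

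\section{Proofs of the theorems}
\label{app:proofs}
We use the dressed current of Eq.~\eqref{eq:Q} and the identity $Q(t)-Q=\int_0^tU(s)\dot Q\,ds$, where $\dot Q=i[H,Q]$.

\subsection{Finite-range perturbations}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Eqs.~\eqref{eq:comm} and \eqref{eq:key},
\begin{equation}
\dot Q=i\Big[\sum_r\tilde b(r)Z_r+\sum_{r\ge3}a(r)T_r,\ J_1\Big]+ia(2)[H-T_1,J_2].
\label{eq:Qdot}
\end{equation}
Both terms are combinations of finitely many $F_{u,v}$, with coefficients $O(\lambda)$ and $O(\lambda^2)$ respectively. Apply Lemma~\ref{lem:compare} with $\delta=0$, $\ell=2|\log\lambda|$ and $g=C\lambda\ell^{R+1}$. Replacing $U$ by $U_0$ then costs $O(\lambda^2\ell^{R+3}t)=o(\lambda\sqrt t)$. After this replacement, the second term contributes $O(\lambda^2\ell\sqrt t)$ by Eq.~\eqref{eq:freeA}, and the first contributes a vector of norm $\frac12\sqrt{\Gamma t}+o(\lambda\sqrt t)$ by Eq.~\eqref{eq:fejer}. Since $\|J-Q\|=O(\lambda)=o(\lambda\sqrt t)$ and $\|J\|^2\to1/8$, Eq.~\eqref{eq:loss} gives the decay law.

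The functions $\sin rp\,\sin rp'$ are linearly independent and $\gamma_r>0$. Hence $\Gamma=0$ exactly when $\tilde b=0$ and $a(r)=0$ for all $r\ge3$.
\end{proof}

\subsection{Power-law chains}
\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $|\Delta|\le1$ and $0<t\le t_*$, so that $t\le4^\alpha$. Let $H'$ consist of all terms of range $r\ge8$. By Eq.~\eqref{eq:crude}, we may take $\delta=C\sum_{r\ge8}r^{2-\alpha}\le C8^{-\alpha}$ in Lemma~\ref{lem:compare}. We choose $\ell=2\alpha$ and $g=C\alpha^3\lambda$, which is allowed because $\sum_{r=2}^7r^{-\alpha}\ell^{1+r}\le C\alpha^3\epsilon$. Then $g\ell\sqrt t\le C/\alpha$, so the lemma applies for large $\alpha$. As $\delta t\le C\lambda$, it gives
\begin{equation}
\label{eq:replace}
\Big\|\int_0^t[U(s)-U_0(s)]A\,ds\Big\|\le C\alpha^5\lambda t=C\sqrt t\,\sqrt{t/t_*}
\end{equation}
for each fixed local sum $A$ of degree at least four.

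For power laws, Eq.~\eqref{eq:Qdot} reads
\begin{equation}
\dot Q=(\Delta-2\epsilon)W+3^{-\alpha}\,i[T_3,J_1]+Y+i[H',Q],
\end{equation}
where $Y$ is a combination of a fixed finite set of $F_{u,v}$ with coefficients $O(\epsilon\lambda)$. By Eqs.~\eqref{eq:freeA} and \eqref{eq:replace}, $Y$ contributes $O(\alpha\epsilon\lambda\sqrt t)$ to $Q(t)-Q$. The last term contributes $O(8^{-\alpha}t)=O(\epsilon^2\sqrt t)$. Both are $o(\sqrt{\Gamma_\alpha t})$ uniformly, because
\begin{equation}
\sqrt{\Gamma_\alpha}\ge c\big(|\Delta-2\epsilon|+3^{-\alpha}\big),\qquad\epsilon\lambda\le\epsilon|\Delta-2\epsilon|+3\cdot4^{-\alpha}.
\end{equation}
The first two terms of $\dot Q$ have degrees four and six. Applying Eqs.~\eqref{eq:replace} and \eqref{eq:fejer} to them, we obtain
\begin{equation}
\label{eq:master}
q(t):=\frac{\|Q(t)-Q\|}{\sqrt2\,\|J\|}=\sqrt{\Gamma_\alpha t}\,\Big[\Phi(t)+O\big(\sqrt{t/t_*}\big)+o(1)\Big],\qquad0<t\le t_*,
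\end{equation}
with errors uniform in $t$ and $|\Delta|\le1$. Here $\Phi^2$ is a convex combination of two fixed bounded functions that tend to one. Thus $\Phi$ is bounded and $\Phi(t)\to1$ as $t\to\infty$, uniformly in $\alpha$ and $\Delta$.

Finally, $J-Q=\epsilon J_2+\sum_{r\ge3}r^{1-\alpha}J_r$ has norm $(1+o(1))\epsilon\|J\|$. By Eq.~\eqref{eq:loss} and unitarity,
\begin{equation}
\label{eq:JQ}
\big|\sqrt{1-\cC(t)}-q(t)\big|\le(\sqrt2+o(1))\,\epsilon\qquad\text{for all }t.
\end{equation}
The condition $t_*\gg1$ forces $|\Delta|\le1$, so this proves the first assertion.

Under the hypotheses of the second assertion, Eqs.~\eqref{eq:master} and \eqref{eq:JQ} show that $[1-\cC(x\theta/\Gamma_\alpha)]/\theta\to x$ uniformly for $x\in[0,2]$, where we use the boundedness of $\Phi$ near $x=0$. Hence $\tau_\theta\sim\theta/\Gamma_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
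First let $\Delta=2\epsilon$, so that $\Gamma_\alpha=\gamma_39^{-\alpha}$ and $t_*=\alpha^{-10}4^\alpha/9$. By unitarity, $q(t+t')\le q(t)+q(t')$. Dividing $[0,t]$ into $\lceil t/t_*\rceil$ equal intervals and using Eq.~\eqref{eq:master} gives
\begin{equation}
q(t)\le C\sqrt{\Gamma_\alpha}\max\big\{\sqrt t,\ t/\sqrt{t_*}\big\}\le C\max\big\{3^{-\alpha}\sqrt t,\ \alpha^56^{-\alpha}t\big\}\qquad\text{for all }t>0.
\end{equation}
If $\theta\ge3\epsilon^2$, the right-hand side of Eq.~\eqref{eq:JQ} is less than $\frac9{10}\sqrt\theta$ for large $\alpha$. Thus $1-\cC(t)\ge\theta$ requires $q(t)\ge\sqrt\theta/10$, which proves Part 1.

For Part 2 we begin with large anisotropies. For any real $\Delta$, Eq.~\eqref{eq:crude} gives $\|\dot J_1-\Delta W\|\le C\epsilon(1+|\Delta|)$ and $\|U(s)W-W\|\le C(1+|\Delta|)s$. Take $t=c/(1+|\Delta|)$ with $c\le1$ small enough. Since $\|W\|=1/4$, we have $\|J_1(t)-J_1\|\ge|\Delta|t/8-C\epsilon$. Together with $\|J-J_1\|=O(\epsilon)$, this yields
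\begin{equation}
\sqrt{1-\cC(t)}\ge c\min\{1,|\Delta|\}-C\epsilon.
\end{equation}
As $\epsilon\le\sqrt\theta\to0$, there is a constant $D$ such that $\tau_\theta\le1\le\theta4^\alpha$ whenever $\Delta^2\ge D\theta$.

Now let $\Delta^2<D\theta$ and $|\Delta-2\epsilon|\ge\eta\epsilon$. Then $\lambda^2\le C\theta$ and $\Gamma_\alpha\ge\lambda^2/C_\eta$. Fix $t_0$ such that $\Phi\ge3/4$ on $[t_0,\infty)$, and set $t=\max\{t_0,36\theta/\Gamma_\alpha\}$. We have $t/t_*\le C_\eta\alpha^{10}\theta\to0$. Hence Eqs.~\eqref{eq:master} and \eqref{eq:JQ} give
\begin{equation}
\sqrt{1-\cC(t)}\ge\tfrac12\sqrt{\Gamma_\alpha t}-2\epsilon\ge\sqrt\theta.
\end{equation}
Thus $\tau_\theta\le t\le C_\eta\theta4^\alpha$, which is Eq.~\eqref{eq:upper}. The ratio of the bound in Eq.~\eqref{eq:lower} to that in Eq.~\eqref{eq:upper} is at least $(c/C_\eta)(3/2)^\alpha$. It follows that $|2^\alpha\Delta_\theta^*-2|<\eta$ for large $\alpha$. Since $\eta$ was arbitrary, Part 2 is proved.

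For Part 3, Parts 1 and 2 allow us to restrict attention to $|\Delta-2\epsilon|\le\epsilon$. In this range, $t_*\ge\alpha^{-10}4^\alpha/16$ and $\gamma_39^{-\alpha}\le\Gamma_\alpha\le C4^{-\alpha}$. The assumption on $\theta$ therefore gives $1\ll\theta/\Gamma_\alpha\ll t_*$, and Theorem~\ref{thm:decay} shows that $\tau_\theta\sim\theta/\Gamma_\alpha(\Delta)$ uniformly. By Eq.~\eqref{eq:Galpha}, the supremum is asymptotic to $\theta9^\alpha/\gamma_3$. Moreover, $\tau_\theta(\Delta_\theta^*)\ge\tau_\theta(2\epsilon)$ implies $\Gamma_\alpha(\Delta^*_\theta)\le(1+o(1))\gamma_39^{-\alpha}$, so that $\Delta^*_\theta-2\epsilon=o(3^{-\alpha})$.
\end{proof}
\end{document}
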